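# The Viterbo transfer is an equivalence: a direct proof by idempotence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abouzaid and Kragh showed that the Viterbo transfer of a closed exact Lagrangian $L\subset T^*N$ is an equivalence of spectra. They deduced this from the deep theorem that $L\to N$ is a homotopy equivalence. We prove it directly from the definition of the transfer, with no prior information about $L\to N$. The target is the trace of an idempotent operator that commutes with tensoring by local systems. Over a field, such an operator is zero or the identity.

## 1. Introduction

Let $N$ be a closed connected $n$-manifold and $j\colon L\to T^*N$ an exact Lagrangian embedding of a nonempty closed manifold. Kragh [Kr1] realised Viterbo's transfer as a map of spectra
$$\mathcal Lj_!\colon \Sigma^\infty\mathcal LN_+\longrightarrow \mathcal LL^{\zeta},\qquad \zeta=TN-TL+\eta .$$
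Here $\mathcal L$ is the free loop space and $\eta$ is the Maslov virtual bundle, whose rank at a loop is the Maslov index. Write $\mathcal L_0$ for the contractible loops.

**Theorem A.** *The map $\mathcal Lj_!$ is a homotopy equivalence. The Maslov class of $L$ vanishes, the map $\pi_0\mathcal LL\to\pi_0\mathcal LN$ is bijective, and $\mathcal Lj_!$ restricts to a homotopy equivalence*
$$\mathcal L_0j_!\colon\Sigma^\infty\mathcal L_0N_+\longrightarrow \mathcal L_0L^{TN-TL+\eta}.$$

The last assertion is the main theorem of Abouzaid and Kragh [AK, Theorem 1.4].

**Previous work.** The proof in [AK] is a short deduction from four inputs:

1. the theorem that $L\to N$ is a homotopy equivalence;
2. compatibility of the transfer with the diagonal coactions of the loop spaces;
3. orientability of $\eta$, which is derived from (1);
4. compatibility with the classical transfer, and the fact that $L\to N$ has degree one.

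The difficulty lies in (1). It is due to Abouzaid [Ab] and Kragh [Kr2], after Fukaya–Seidel–Smith [FSS] and Nadler [N]. Its proof uses wrapped Fukaya categories and a multiplicative spectral sequence of parametrised ring spectra. Guillermou [G] reproved it by constructing a sheaf quantisation of $L$. Jin [J] and Abouzaid–Courte–Guillermou–Kragh [ACGK] later strengthened the consequences of [AK] for the Gauss map, using further machinery. I know of no earlier proof of Theorem A that avoids (1).

**What is new.** The proof below uses none of (1)–(4). It needs no holomorphic curves, no quantisation of $L$ and no covering spaces. Beyond Kragh's construction of the map, which is needed to state the theorem, it uses only textbook sheaf theory and algebraic topology. Orientability of $\zeta$ and vanishing of the Maslov class come out as consequences. The new argument is Theorem B in §3. Section 2 rewrites Kragh's functions as kernels, and §4 deduces Theorem A.

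**Sources of ideas.** The kernels are an explicit form of those of Tamarkin [T] and Guillermou–Kashiwara–Schapira [GKS]. Their limit is a version of the projectors of Chiu [C], Kuo [Ku] and Kuo–Shende–Zhang [KSZ]; the last paper relates traces of such projectors to symplectic cohomology. Step 1 of §3 is analogous to the fibrancy theorem of [Kr2]. Theorem B parallels the classification by Lazarev and Sylvan [LS] of wrapped categories of Weinstein subdomains of $T^*N$, for $N$ simply connected and spin. None of these theorems is used.

### Conventions

Fix a field $k$. A *sheaf* is an object of the derived category of sheaves of $k$-vector spaces, and all functors are derived. It is *locally constant* if its cohomology sheaves are. The colimit of a sequence is its mapping telescope; this commutes with cohomology, $\otimes$, $f^*$ and $f_!$. Colimits may be unbounded, but base change, the projection formula and Verdier duality still hold on our finite-dimensional spaces [Sp].

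We take the microsupport $SS$ only of bounded sheaves, and use four rules from [KS].

* **(S1)** If $0$ is a regular value of $g$, the nonzero covectors of $SS(k_{\{g\ge0\}})$ are the positive multiples of $dg$ along $g=0$. For $k_{\{g>0\}}$ they are the negative multiples. [5.3.3]
* **(S2)** We have $SS(F\otimes F')\subset SS(F)+SS(F')$ if no nonzero covectors cancel, and $SS(f^*F)\subset f^*SS(F)$ if $f^*$ kills no nonzero covector of $SS(F)$. If $f$ is proper on the support of $F$, each covector of $SS(f_!F)$ pulls back at some point into $SS(F)$. [5.4.14, 5.4.13, 5.4.4]
* **(S3)** A sheaf on $Y\times\mathbb R^m$ whose microsupport has no $\mathbb R^m$-component is pulled back from $Y$. [5.4.5, 2.7.8]
* **(S4)** Let $I$ be an open interval and $F$ a sheaf on $Y\times I$ whose microsupport has $I$-component $\le0$. For $a\le b$, restriction $\mathrm{pr}_{Y*}(F|_{Y\times[a,b]})\to F_a:=F|_{Y\times\{a\}}$ is an isomorphism. [5.2.3; see also GKS, §4]

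In (S4), inverting this isomorphism and then restricting to $b$ defines the *continuation map* $F_a\to F_b$.

## 2. Kragh's functions as kernels

Fix a metric on $N$, and $\delta_0>0$ less than half its injectivity radius. All Hamiltonians are autonomous and equal $\mu|p|+b$ outside a compact set; $\mu$ is the *slope*. Families are smooth, with a common compact set. The action of a time-one trajectory is $\mathcal A(\gamma)=\int_\gamma\lambda-H(\gamma)$, where $\lambda=p\,dq$.

Call $h$ *small* if $h=\alpha H$, with $H$ in a given compact family and $|\alpha|$ sufficiently small. Let $\gamma$ be the time-one trajectory of $h$ from $(q,p)$, and let $(q^-,p^-)$ be its endpoint. For $\operatorname{dist}(q,q')<\delta_0$ put
$$s_h(q,p,q')=\mathcal A(\gamma)+\langle p^-,v\rangle,\qquad v=\exp_{q^-}^{-1}(q').$$
Define a sheaf on $N\times N\times\mathbb R_t$ by
$$\kappa_h=\pi_!\big(k_{\{s_h+t\ge0\}}\otimes o[n]\big),$$
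where $\pi$ forgets $p$ and $o$ is the orientation sheaf of $T_q^*N$. If $h$ depends on a parameter $u$, we keep $u$ as an extra variable.

Write $F^t$ for the restriction of $F$ to a given value of $t$. Composition $\circ$ of sheaves on $N\times N$ means tensoring on $N^3$ and pushing forward along the middle factor. Convolution $\star$ of sheaves on $N\times N\times\mathbb R$ does the same, and also pushes forward with proper supports along $(t_1,t_2)\mapsto t_1+t_2$. A closed half-space has no compactly supported cohomology, so $\kappa_0=k_{\Delta\times[0,\infty)}$. This is the unit for $\star$.

**Lemma 1.** *Let $h_1,\dots,h_r$ be small and depend on $u$. Then $\kappa_{h_1}\star\dots\star\kappa_{h_r}$ vanishes for $t\ll0$. Each nonzero covector of its microsupport at $(q,q',t,u)$ is a positive multiple of one of the following:*

* *(a) $\big(-p,\ p',\ 1,\ -\sum_i\int_{\gamma_i}d_uh_i\big)$, where the $\gamma_i$ are consecutive time-one trajectories of the $h_i$, leading from $(q,p)$ to $(q',p')$ with total action $-t$;*
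* *(b) $(-p,\ p',\ 0,\ -d_u\mu)$, where $|p|=|p'|=1$ and $\mu$ is the sum of the slopes.*

*Proof.* First let $r=1$, and work over $\operatorname{dist}(q,q')<\delta_0$. The first variation formula is $d\mathcal A=p^-dq^--p\,dq-\int_\gamma d_uh$. It gives
$$ds_h=-p\,dq+p^-dq'-\textstyle\int_\gamma d_uh\qquad\text{where }v=0. \tag{1}$$
Since $\nabla_pv=-\partial_pq^-+O(|v||\partial_pq^-|)$, it also gives
$$\partial_ps_h=\langle\nabla_pp^-,v\rangle+O(|p^-||\partial_pq^-||v|).$$
For small $h$, the map $\nabla_pp^-$ is close to an isometry and $|p^-||\partial_pq^-|$ is small. These bounds are uniform because the flow is homogeneous at infinity. Hence, as in [Kr2, §2],
$$\partial_ps_h=0\ \Longrightarrow\ v=0. \tag{2}$$

Compactify the fibres by writing $p=\xi/\tau$ with $|\xi|^2+\tau^2=1$, and put $g=\tau(s_h+t)$. For small $\tau$ we have
$$g=\tau(t-b)+\langle\xi^-,v\rangle,$$
where $(q^-,\xi^-)$ is the image of $(q,\xi)$ under the time-one flow of $\mu|p|$. So $g$ extends smoothly across $\tau=0$. There $dg$ and $d\tau$ are independent, since $\partial_{q'}g\ne0$.

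Now $\kappa_h$ is a proper direct image of $k_{\{g\ge0\}}\otimes k_{\{\tau>0\}}\otimes o[n]$. By (S1) and (S2), a nonzero covector of $SS(\kappa_h)$ pulls back to $\alpha\,dg-\beta\,d\tau$, with $\alpha,\beta\ge0$ and $\alpha g=\beta\tau=0$. This pullback vanishes on the fibre sphere, which forces $\alpha>0$. Scale it so that $\alpha=1$.

If $\tau>0$, then $t=-s_h$ and $\partial_ps_h=0$, so (2) and (1) give (a).

If $\tau=0$, the homogeneous function $\langle\xi^-,v\rangle$ of $\xi$ vanishes at our point together with its derivative along $|\xi|=1$. Its full $\xi$-derivative therefore vanishes. Applying (2) and (1) at a large multiple of $\xi$ gives $v=0$ and
$$dg=-\xi\,dq+\xi^-dq'-d_u\mu+(t-b)\,d\tau.$$
This gives (b), with $t-b=\beta\ge0$.

Thus there are no nonzero covectors where $\operatorname{dist}(q,q')>\delta_0/2$ or $t\ll0$. Apply this to the linear family joining $0$ to $h$. By (S3), $\kappa_h$ vanishes in those regions, as $\kappa_0$ does. In particular, extension by zero across $\operatorname{dist}(q,q')=\delta_0$ adds no microsupport.

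For general $r$, use induction and (S2). A nonzero covector of the first factor has a nonzero $(q,t_1)$-component, so nothing cancels in the tensor product. The pushforward is proper on the support because both factors vanish for $t\ll0$. It retains only pairs of covectors whose $t$-components agree and whose middle momenta match. Such a pair has both members of type (a) or both of type (b), and its sum has the stated form. ∎

Apply the lemma to $h_i=\alpha_iH$, with the $\alpha_i$ as parameters. Since $H$ is conserved, the $d\alpha$-component of every covector is a multiple of $d(\sum\alpha_i)$. By (S3), the convolution depends only on $\sum\alpha_i$, up to canonical isomorphism. Adding factors $\kappa_0$ changes nothing. Therefore
$$K_H:=\kappa_{H/r}\star\dots\star\kappa_{H/r}\qquad(r\gg0\text{ factors})$$
is independent of $r$, also in compact families. The same argument gives
$$K_{TH}\star K_{T'H}\cong K_{(T+T')H}\quad\text{as families in }(T,T'). \tag{3}$$

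Explicitly, put
$$S_r=\sum_{i=0}^{r-1}s_{H/r}(q_i,p_i,q_{i+1}).$$
Then $K_H$ is the direct image with proper supports of $k_{\{S_r+t\ge0\}}$, twisted by $r$ copies of $o[n]$. Indeed, the auxiliary variables $t_i$ range over a compact simplex. Hence $K_{H-a}^t=K_H^{t+a}$ for constants $a$. Since a closed half-line has no compactly supported cohomology, we also get
$$\Gamma_c\big(\mathbb R;K_H|_{\{(q,q')\}\times\mathbb R}\big)=0. \tag{4}$$

Along a nondecreasing path of Hamiltonians, the last entry in Lemma 1 is $\le0$. So (S4) gives continuation maps $K_H\to K_{H'}$ for $H\le H'$. Nondecreasing paths with fixed ends form a convex set, so these maps are independent of the path and compose.

For a sheaf $F$ on $N\times N$, put $\operatorname{Tr}F=\Gamma(N;F|_\Delta)$. For a compact set $A\subset T^*N$, define
$$V(H)=\mathrm H^*(\operatorname{Tr}K_H^0),\qquad SH(A)=\operatorname*{colim}_{H|_A<0}V(H).$$
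No comparison with Floer theory will be needed.

## 3. The main argument

Call a compact set $A$ *exact* if $A=H^{-1}(0)$ for a Hamiltonian $H\ge0$ of positive slope such that, for some smooth function $f$,
$$\lambda(X_H)-H\ \ge\ df(X_H)\qquad\text{near }A. \tag{5}$$

A disc bundle is exact: take a convex function of $|p|$, and $f=0$. The Lagrangian $L$ is exact in this sense too. On a Weinstein neighbourhood we have $\lambda=\lambda_L+df$, and we take $H=|p_L|^2$ near $L$.

**Theorem B.** *Let $A$ and $B$ be exact, with $A\subset\operatorname{int}B$. If $SH(A)$ and $SH(B)$ are nonzero, the natural map $SH(B)\to SH(A)$ is an isomorphism.*

We need one observation about limits. Its proof uses only bounded ranges of $T$, so it applies to the families $K_{TH}$.

**Lemma 2.** *Let $Y$ be a Riemannian manifold and $F$ a sheaf on $Y\times(0,\infty)$. Suppose that every $(\theta,\sigma)\in SS(F)$ satisfies $\sigma\le-\delta|\theta|$, for a fixed $\delta>0$. Then $\operatorname{colim}_TF_T$ is locally constant.*

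*Proof.* Work in a chart, shrinking $\delta$ if necessary. Take a closed ball $\Omega$ of diameter at most $1$, a point $y\in\Omega$, and $\ell>1/\delta$. Below a large height $T_1$, consider the compact convex sets
$$P_T=\Omega\times[T,T_1],\qquad C_T=\{(y',T')\in P_T: T'\ge T+\ell|y'-y|\}.$$

Every nonzero covector of $SS(F)$ is negative on the direction of any segment in $C_T$ issuing from the vertex $(y,T)$. By (S2) and (S4), $F$ has no compactly supported cohomology on such a segment with the vertex removed. The fibres of the radial projection of $C_T\setminus\{(y,T)\}$ are such half-open segments. Hence $\Gamma(C_T;F)\cong(F_T)_y$. Also $\Gamma(P_T;F)\cong\Gamma(\Omega;F_T)$ by (S4).

Under these identifications, restriction to larger $T$ is continuation. Since
$$P_T\supset C_T\supset P_{T+\ell}\supset C_{T+\ell},$$
the kernel and cokernel of $\mathrm H^*(\Omega;F_T)\to \mathrm H^*(F_T)_y$ die at $T+\ell$. So this map becomes an isomorphism in the colimit, for every $y\in\Omega$. ∎

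*Proof of Theorem B.* Choose $H$ for $A$ as in (5), and put $Q=\operatorname{colim}_{T\to\infty}K_{TH}$.

**Step 1: $Q$ is locally constant for large $t$, and $\operatorname{Tr}Q$ is locally constant for $t>0$.**

Choose $\varepsilon>0$ so that (5) holds on the compact set $\{H\le\varepsilon\}$. Let $c_0$ be the oscillation of $f$ on this set. By (5), a trajectory of $TH$ in this set has action at least $-c_0$, and a closed one has action at least $0$. Outside this set, $H\ge\delta(1+|p|)$ for some $\delta>0$.

Apply Lemma 1 to the family $TH$, $T>0$. The $dT$-component is $-H(\gamma)$ in case (a), and minus the slope of $H$ in case (b). If $t>c_0$, the trajectory in (a) has action $-t<-c_0$, so $H(\gamma)>\varepsilon$. Hence Lemma 2 applies on $N\times N\times(c_0,\infty)$.

For the trace, (S2) allows restriction to the diagonal, since every nonzero covector has a nonzero $(t,T)$-component. After pushing forward along $N$, only closed trajectories contribute to (a). For $t>0$ these have $H(\gamma)>\varepsilon$, so Lemma 2 applies again.

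Fix $c>c_0$ and put $W=Q^c$. This is a locally constant sheaf on $N\times N$, with a unit
$$e\colon k_\Delta=K_0^c\longrightarrow W.$$
The Hamiltonians $TH-t$ with $T,t>0$ are cofinal among those negative on $A$. Therefore
$$SH(A)=\operatorname*{colim}_{t\downarrow0}\mathrm H^*(\operatorname{Tr}Q^t)\cong \mathrm H^*(\operatorname{Tr}W). \tag{6}$$
In particular $W\neq0$. As $N$ is connected, every stalk of $W$ is nonzero.

**Step 2: the map $e\circ1\colon W\to W\circ W$ is an isomorphism.**

By (3) and cofinality, the map
$$K_0\star Q\longrightarrow Q\star Q=\operatorname*{colim}_{T,T'}K_{(T+T')H}$$
is an isomorphism. For $F=K_0$ or $F=Q$, restriction from the line $t_1+t_2=2c$ to the point $(c,c)$ gives a natural map
$$(F\star Q)^{2c}\longrightarrow F^c\circ Q^c.$$
It suffices to show that this map is an isomorphism.

By base change we may fix the three points of $N$, so that $F$ and $Q$ become sheaves on $\mathbb R$. Each is constant on $[c,\infty)$, and each has $\Gamma_c(\mathbb R;-)=0$ by (4). Hence each has $\Gamma_c((-\infty,c);-)=0$. On the half-line $t_1<c$ we have $t_2>c$, so this half-line contributes
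$$\Gamma_c((-\infty,c);F)\otimes Q^c=0.$$
The half-line $t_2<c$ contributes zero in the same way.

**Step 3: the map $e_E\colon E\to W\circ E$ is an isomorphism for every locally constant $E$ on $N$.**

Here $(W\circ E)_q=\Gamma(N;W|_{\{q\}\times N}\otimes E)$.

The set $\{\operatorname{dist}(q,q')<\delta_0\}$ deformation retracts to the diagonal. On it, the two pullbacks of $E$ are therefore isomorphic, by an isomorphism that is the identity on the diagonal. Apply this fixed isomorphism to each factor $\kappa$ of $K_{TH}$. This moves $E$ from the last point of a chain to the first. It does so in families, and it is the identity on factors $\kappa_0$. So it commutes with continuation and with changes of $r$. In the limit we obtain
$$\mathrm H^*(W\circ E)_q\cong \mathrm H^*(W\circ k_N)_q\otimes \mathrm H^*(E_q),\qquad\text{with }e_E=e_{k_N}\otimes1. \tag{7}$$

Take $E=W|_{N\times\{q''\}}$ for any $q''$. By Step 2, $e_E$ is an isomorphism, and all stalks of $E$ are nonzero. A linear map that becomes invertible after tensoring with a nonzero vector space is invertible. So $e_{k_N}$ is an isomorphism. By (7), so is every $e_E$.

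**Step 4: conclusion.**

Choose $G$ for $B$ as in (5). Since $G$ vanishes near $A$, we may replace $H$ by $H+G$ and assume $G\le H$. Use the same $c$ for both sets. Continuation gives a map $W_B\to W_A$ compatible with the units. By (6), its trace is $SH(B)\to SH(A)$.

Let $M$ be the cone of this map. It is locally constant, and Step 3 gives $M\circ E=0$ for every locally constant $E$. Fix $q$, and take $E$ to be the Verdier dual of $M_q=M|_{\{q\}\times N}$. Then
$$R\operatorname{Hom}(E,E)\cong\Gamma(N;M_q\otimes E)^\vee=0.$$
Thus $E=0$, and so $M_q=0$. Hence $W_B\to W_A$ is an isomorphism, and so is its trace. ∎

## 4. Proof of Theorem A

### The definition of the transfer

We recall Kragh's construction [Kr1], in the form set out in [AK, §§4–5]. It applies to every exact embedding, with no hypothesis on $L\to N$.

**(T1) The spectra.** Restrict $S_r$ to the manifold $X_r\subset(T^*N)^r$ of closed chains, where $q_r=q_0$. This is Kragh's function [Kr1, §5; Kr2, §2]. Its critical points are the one-periodic orbits of $H$, and its critical values are their actions.

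Suppose the slope is positive and is not the length of a closed geodesic. Then $S_r$ has a complete pseudo-gradient, along which its derivative is bounded away from zero outside a compact set. So for a regular value $a$, the Conley index of the critical points above $a$ has the homology of $(X_r,\{S_r<a\})$ [Kr1, Lemmas 5.4 and 2.9].

Take the relative Thom space of $r$ copies of a normal bundle of $N$, and desuspend. This gives a spectrum $Z_a(H)$, independent of $r\gg0$. Write $Z(H)$ for it when $a\ll0$. Homotopies of fixed slope induce equivalences on $Z(H)$.

**(T2) The map.** One takes an increasing sequence $H_l$ of Viterbo's usual shape, normalised so that the action is cut at $0$.

* $H_l$ has its minimum $-\varepsilon_l$ along $L$, where $\varepsilon_l\downarrow0$.
* It climbs ever more steeply across a Weinstein neighbourhood of $L$ and then levels off.
* It has slope $\mu_l\to\infty$ outside a fixed disc bundle $D=\{|p|\le R\}$ containing that neighbourhood.

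The sequence is cofinal among Hamiltonians negative on $L$. The orbits near $L$ have positive action, and all others have negative action. The transfer is the colimit of the quotient maps $Z(H_l)\to Z_0(H_l)$, taken along the Conley continuation maps of increasing homotopies.

**(T3) Source and target.** These two colimits are $\Sigma^\infty\mathcal LN_+$ and $\mathcal LL^\zeta$ [Kr1, Theorem 1 and Remark 1.1]. The whole construction splits according to free homotopy classes of loops in $T^*N$.

**Lemma 3.** *On homology with coefficients in $k$, the transfer is the map $SH(D)\to SH(L)$.*

*Proof.* Take $r$ even, so that all orientation twists are trivial. Base change, Alexander duality in the oriented $2rn$-manifold $X_r$, and (T1) give
$$V^{-i}(H+a)=\mathrm H_c^{rn-i}(\{S_r\ge a\})\cong \mathrm H_{rn+i}(X_r,\{S_r<a\})\cong \mathrm H_i(Z_a(H)).$$

We check that the two notions of continuation agree. Take a nondecreasing path $H^u$, $u\in[0,1]$; raising the level $a$ is a special case. The groups $V(H^u)=\mathrm H_*(X_r,\{S_r^u<0\})$ are the stalks of the cohomology sheaves of $\operatorname{Tr}K_{H^u}^0$ on $[0,1]$. A relative cycle for $u$ remains one for nearby parameters, and so defines a local section.

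On an interval, hypercohomology surjects onto sections of the cohomology sheaves. So by (S4), each class at $u=0$ extends to a unique section, whose value at $u=1$ is our continuation. Kragh's maps are built from inclusions and quotients of index pairs, and from keeping one index pair for nearby parameters [Kr1, §2]. They too move a class along a section, so they agree with ours.

Now let $G\le\max(|p|-R,0)$ be a nonnegative convex function of $|p|$, with zero set $D$ and slope $1$. The Hamiltonians $G_l=\mu_lG-\varepsilon_l\le H_l$ are cofinal among those negative on $D$. Continuation gives commutative squares, compatible as $l$ varies:
$$\begin{array}{ccc}
\mathrm H_*Z(G_l)&\xrightarrow{\ \cong\ }&V(G_l)\\
{\scriptstyle\cong}\big\downarrow&&\big\downarrow\\
\mathrm H_*Z(H_l)&\longrightarrow&V(H_l).
\end{array}$$
The top map is an isomorphism because every orbit of $G_l$ has positive action. The left map is an isomorphism because the slopes agree. Passing to the colimit proves the lemma. ∎

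*Proof of Theorem A.* By Lemma 3 and Theorem B, the transfer is an isomorphism on $k$-homology whenever $\mathrm H_*(\mathcal LL^\zeta;k)\ne0$. For $k=\mathbb F_2$ this condition holds, by the Thom isomorphism.

A component of $\mathcal LL$ of Maslov index $m$ contributes a nonzero mod $2$ class in degree $m$. The source has no homology in negative degrees, so $m\ge0$. Reversing loops changes the sign of $m$, so $m=0$. Thus the Maslov class vanishes and the target is connective. The isomorphism on $\mathrm H_0(-;\mathbb F_2)$, with the splitting in (T3), now shows that exactly one component of $\mathcal LL$ lies over each component of $\mathcal LN$.

Let $U\in \mathrm H^0(\mathcal LL^\zeta;\mathbb F_2)$ be the Thom class. It pulls back to a degree-zero class of a space, and $Sq^1$ kills such classes. The pullback is injective, so
$$w_1(\zeta)\,U=Sq^1U=0.$$
Hence $\zeta$ is orientable, and $\mathrm H_0(\mathcal LL^\zeta;k)\ne0$ for every field $k$.

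The transfer is therefore a homology isomorphism over $\mathbb Q$ and every $\mathbb F_p$, hence over $\mathbb Z$. Both spectra are connective and of CW type, so it is a homotopy equivalence by the Hurewicz and Whitehead theorems. Its summand for the trivial free homotopy class is $\mathcal L_0j_!$. ∎

## 5. The obstruction to embeddings

For completeness we recover the applications, following [AK, §§2–3].

**Corollary.** *The stable spherical fibration of $\eta$ is trivial over $\mathcal L_0L$. If $n\equiv1,3,5\pmod 8$, some class of Lagrangian immersions $S^n\to T^*S^n$ homotopic to the zero section contains no embedding.*

*Proof.* Compose an inverse of $\mathcal L_0j_!$ with the collapse $\Sigma^\infty\mathcal L_0N_+\to S^0$. The result has degree $\pm1$ on each fibre sphere. So it trivialises the spherical fibration of $\zeta$ over every finite subcomplex of a countable CW model of $\mathcal L_0L$. The classifying space for stable spherical fibrations has finite homotopy groups. Hence the $\lim^1$ obstruction vanishes, and the fibration is trivial. On constant loops $\eta$ is trivial, so $TN-TL$ is spherically trivial over $L$. Therefore $\eta$ is spherically trivial over $\mathcal L_0L$.

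By the Gromov–Lees $h$-principle, the immersion classes in question correspond to $\pi_n(\mathrm U)=\mathbb Z$. For a generator, the restriction of $\eta$ to $S^{n-1}\subset\Omega S^n$ is, up to sign, the realification of the Bott class.

For $n=1$ this gives a nonzero Maslov class. An embedded essential circle can be translated to an exact one, so Theorem A rules out an embedding.

For $n>1$, every Lagrangian embedding of $S^n$ is exact. The realified Bott class generates $\pi_{n-1}BO$ if $n\equiv3,5$, and is twice a generator if $n\equiv1$. The $J$-homomorphism is injective on $\pi_{8i+2}BO$, and its image on $\pi_{4i}BO$ has order divisible by $24$ for $i>0$ [Ad]. So the spherical fibration of $\eta$ is nontrivial, and the class contains no embedding. ∎
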